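\documentclass[12pt]{article}
\usepackage{latexsym,amsmath}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newcommand{\eop}{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:\enspace}}{\eop}
\newcommand{\bF}{{\bf F}}
\newcommand{\bT}{{\bf T}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}
\title{A Short Proof of the Hollmann--Xiang Theorem on Permutation Polynomials of $\bF_{2^m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the theorem of Hollmann and Xiang on the polynomials
$H_{\alpha,\gamma}(X)$ by one short computation in $\bF_{2^m}$, without
Dickson polynomials or field extensions.
\end{abstract}

\section{Introduction}

Let $q=2^m$, and let $\bF_q$ be the field with $q$ elements. A polynomial over
$\bF_q$ that induces a bijection of $\bF_q$ is a {\it permutation polynomial}
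(PP) of $\bF_q$; for background, see \cite[Chapter~7]{ln}. Classical examples
are the Dickson polynomials $D_n(X,1)$, determined by
$D_n(X+X^{-1},1)=X^n+X^{-n}$. By a theorem of Dickson and N\"obauer
\cite[Theorem~7.16]{ln}, they permute $\bF_q$ exactly when $\gcd(n,q^2-1)=1$.
The subject of this note is a related family, found by Hollmann and Xiang
\cite{hx}.

We fix positive integers $m,k,r$ with $kr\equiv 1\pmod m$, so that
$\gcd(k,m)=1$, and we put $\sigma=2^k$. The polynomial
$\Tr(X)=\sum_{j=0}^{m-1}X^{2^j}$ induces the trace map $\bF_q\to\bF_2$. Its two
fibers
\[ \bT_e=\{x\in\bF_q\mid \Tr(x)=e\},\qquad e\in\bF_2, \]
have $q/2$ elements each. For $\alpha,\gamma\in\{0,1\}$, let
\[ f_\alpha(X)=\alpha\Tr(X)+\sum_{i=0}^{r-1}X^{\sigma^i},\qquad
   H_{\alpha,\gamma}(X)=\gamma\Tr(X)+\frac{f_\alpha(X)^{\sigma+1}}{X^2}. \]
Since $X$ divides $f_\alpha(X)$ and $\sigma+1\geq 3$, the expression
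$H_{\alpha,\gamma}(X)$ is a polynomial, and it vanishes at $0$. The main result
of \cite{hx} is the following.

\begin{teor}\label{mainthm}
For all $\alpha,\gamma\in\{0,1\}$, the polynomial $H_{\alpha,\gamma}(X)$ induces
bijections
\[ \bT_0\longrightarrow\bT_0\qquad\mbox{and}\qquad
   \bT_1\longrightarrow\bT_{r+(\alpha+\gamma)m}, \]
where the subscript is read modulo $2$. Consequently, it is a PP of $\bF_q$ if
and only if $r+(\alpha+\gamma)m$ is odd.
\end{teor}

Hollmann and Xiang applied this theorem in \cite{hxpc} to show that an
association scheme arising from ${\rm P\Gamma L}(2,2^m)$ is pseudocyclic when
$m$ is an odd prime. Their proof treats $\bT_0$ by means of the
Dickson--N\"obauer theorem. On $\bT_1$ it changes variables by a second linear
map, parametrizes the trace classes by $1/(z+z^{-1})$ with $z\in\bF_{q^2}$, and
decides by gcd computations and parity cases when $z\mapsto z^{\sigma\pm1}$ is
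bijective on the relevant sets. Remark~1 of \cite{hx} extends the second
argument to both classes. We know of no other proof.

The proof below needs none of these tools, and it is the same for both trace
classes and for all parameters. Its idea is to write the difference of two
elements of equal trace as $d^\sigma+d$. If the two elements have the same
image, then one of them, say $x$, is forced to equal $s^\sigma+s$ with
$s=f_\alpha(x)/d$, and this makes the other one zero.

The preparatory facts are not new. The properties of $f_\alpha$ that we use are
essentially contained in \cite[Lemma~2.1]{hx} and go back to Dobbertin
\cite{dob}, and formulas (\ref{Hform}) and (\ref{Htrace}) below are
\cite[Lemma~3.1]{hx}. We prove all of them again. Handling $f_\alpha(x)$ as a
second variable tied to $x$ by an equation is in the spirit of Dobbertin's work
\cite{dob} on the quotients $f_\alpha(x)^\sigma/x^{\sigma+1}$. Our contribution
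is the injectivity argument. Section~2 contains the facts about $f_\alpha$, and
Section~3 contains the proof of the theorem.

\section{The Linear Map $f_\alpha$}

From here on $\alpha$ and $\gamma$ are fixed, and $f$ and $H$ are the maps on
$\bF_q$ induced by $f_\alpha(X)$ and $H_{\alpha,\gamma}(X)$. The map $f$ is
additive.

\begin{lem}\label{fprop}
The following hold for all $x,s\in\bF_q$.\\
{\em (i)} $\Tr(f(x))=(r+\alpha m)\Tr(x)$.\\
{\em (ii)} $f(x)^\sigma+f(x)=x^2+x$.\\
{\em (iii)} $f(s^\sigma+s)=s^2+s$.\\
{\em (iv)} Every element of $\bT_0$ equals $d^\sigma+d$ for some $d\in\bF_q$.
\end{lem}

\begin{proof}
Part (i) follows from $\Tr(x^\sigma)=\Tr(x)$ and $\Tr(1)=m$.

Since $kr\equiv1\pmod m$, we have $x^{\sigma^r}=x^2$ for every $x\in\bF_q$. In
(ii) and (iii) the trace terms drop out, because $\Tr(x)^\sigma=\Tr(x)$ and
$\Tr(s^\sigma+s)=0$. The remaining sums telescope to $x^{\sigma^r}+x$ and
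$s^{\sigma^r}+s$, as required.

For (iv), the additive map $d\mapsto d^\sigma+d$ takes its values in $\bT_0$.
Its kernel is $\bF_2$, since $d^\sigma=d$ implies $d^2=d^{\sigma^r}=d$. So its
image has $q/2$ elements and is all of $\bT_0$.
\end{proof}

\section{Proof of the Main Theorem}

\noindent{\bf Proof of Theorem~\ref{mainthm}.}
Let $x\neq0$ and $y=f(x)$. By Lemma~\ref{fprop}, part (ii), we have
$y^{\sigma+1}=y(y+x+x^2)$, so that
\begin{equation}\label{Hform}
H(x)=\gamma\Tr(x)+\Bigl(\frac yx\Bigr)^2+\frac yx+y .
\end{equation}
Taking traces and using part (i), we obtain
\begin{equation}\label{Htrace}
\Tr(H(x))=\bigl(r+(\alpha+\gamma)m\bigr)\Tr(x),
\end{equation}
which is also true for $x=0$. Thus $H$ sends each trace class into the class
named in the theorem. As the classes have equal size, it remains to prove that
$H$ is injective on each of them.

Suppose that $x\neq x'$ have the same trace and that $H(x)=H(x')$. Put $y=f(x)$
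and $y'=f(x')$. By parts (iv) and (iii) of the lemma, there is a $d\in\bF_q$
with
\begin{equation}\label{diff}
x+x'=d^\sigma+d,\qquad y+y'=d^2+d .
\end{equation}
Here $d\notin\bF_2$ because $x\neq x'$, and hence $y\neq y'$. If $x'=0$, then
$y'=0$ and $y^{\sigma+1}/x^2=H(x)=0$, which gives $y=y'$. So $x'\neq0$, and by
symmetry $x\neq0$.

By (\ref{Hform}), the element $u=y/x+y'/x'$ satisfies $u^2+u=y+y'=d^2+d$, so
$u=d$ or $u=d+1$. Replacing $d$ by $d+1$ does not affect (\ref{diff}), so we may
assume that $u=d$. This means that $dxx'=(x+x')y+(y+y')x$, or, by (\ref{diff}),
\[ dx\,(x+d^\sigma+d)=(d^\sigma+d)\,y+(d^2+d)\,x . \]
Expanding and applying part (ii), we find
\begin{equation}\label{key}
d^{\sigma+1}x=d^\sigma y+d\,(y+x^2+x)=d^\sigma y+d\,y^\sigma .
\end{equation}
Divide by $d^{\sigma+1}$ and put $s=y/d$. Then
\[ x=s^\sigma+s, \]
and in particular $s\neq0$. Part (iii) now gives $ds=y=f(x)=s^2+s$, so $d=s+1$.
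But then
\[ x+x'=d^\sigma+d=s^\sigma+s=x, \]
contradicting $x'\neq0$. This proves both bijections. Finally, $H$ permutes
$\bF_q$ exactly when the images of $\bT_0$ and $\bT_1$ are different classes,
that is, when $r+(\alpha+\gamma)m$ is odd.
\eop

\noindent{\bf Remark 1.} The proof can be viewed as a factorization. Let $x$ and
$x'=x+d^\sigma+d$ be nonzero, let $y=f(x)$, and put
$P(Z)=xZ^{\sigma+1}+yZ^\sigma+y^\sigma Z$. With $u$ as above, the expansion
leading to (\ref{key}) shows that $xx'(u+d)=P(d)$, whether or not $H(x)=H(x')$.
The same holds with $d+1$ in place of $d$. Hence, by (\ref{Hform}),
\[ (xx')^2\bigl(H(x)+H(x')\bigr)=P(d)\,P(d+1), \]
and the last step of the proof shows that neither factor vanishes when
$x\neq x'$. Factoring the difference of two values is a classical way to
establish a permutation property; see \cite{wil} for the case of Dickson
polynomials.

\medskip
\noindent{\bf Remark 2.} The link with Dickson polynomials found in
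\cite[Proposition~2.3]{hx} can now be read in the opposite direction. Let $k$ be
odd, write $kr=1+mm'$, and choose $\alpha\equiv m'\pmod 2$ and $\gamma=0$. Then
$r+\alpha m$ is odd, so $H$ is a permutation. For
$g(y)=\sum_{j=0}^{k-1}y^{2^j}$ we have
\[ f(g(y))=\alpha k\Tr(y)+\sum_{j=0}^{kr-1}y^{2^j}=y+(\alpha k+m')\Tr(y)=y, \]
so $g$ is a permutation as well. The identity
$D_{\sigma-1}(X,1)=X^{\sigma+1}g(1/X)^2$ (see \cite{cm} and
\cite[Proposition~2.2]{hx}) gives $D_{\sigma-1}(1/y,1)=1/H(g(y))$ for $y\neq0$.
Since $D_{\sigma-1}(0,1)=0$, we recover the fact that $D_{2^k-1}(X,1)$ is a PP
of $\bF_q$ whenever $\gcd(k,2m)=1$.

\begin{thebibliography}{9}

\bibitem{cm} S. D. Cohen and R. W. Matthews, A class of exceptional polynomials,
{\it Trans. Amer. Math. Soc.} {\bf 345} (1994), 897--909.

\bibitem{dob} H. Dobbertin, Kasami power functions, permutation polynomials and
cyclic difference sets, in {\it Difference Sets, Sequences and their Correlation
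Properties}, Kluwer, Dordrecht, 1999, 133--158.

\bibitem{hx} H. D. L. Hollmann and Q. Xiang, A class of permutation polynomials
of $\bF_{2^m}$ related to Dickson polynomials, arXiv:math/0407424 (2004).

\bibitem{hxpc} H. D. L. Hollmann and Q. Xiang, Pseudocyclic association schemes
arising from the actions of ${\rm PGL}(2,2^m)$ and ${\rm P\Gamma L}(2,2^m)$,
arXiv:math/0503570 (2005).

\bibitem{ln} R. Lidl and H. Niederreiter, {\it Finite Fields}, second edition,
Cambridge University Press, Cambridge, 1997.

\bibitem{wil} K. S. Williams, Note on Dickson's permutation polynomials,
{\it Duke Math. J.} {\bf 38} (1971), 659--665.

\end{thebibliography}

\end{document}
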